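\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,enumerate,hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem*{remark}{Remark}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\cL}{\mathcal L}
\newcommand{\Q}{\mathcal Q}
\newcommand{\F}{\mathcal F}
\newcommand{\ph}{\varphi}
\newcommand{\eps}{\varepsilon}
\newcommand{\av}[1]{\langle #1\rangle}
\DeclareMathOperator{\Tr}{Tr}

\begin{document}
\title[Hardy--Lieb--Thirring inequalities]{Hardy--Lieb--Thirring Inequalities for Arbitrary Hardy Weights}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We characterize the Hardy weights which can be subtracted from a Laplacian or a fractional Laplacian, on $\R^d$ and on a large class of graphs, without losing the Lieb--Thirring inequality. The condition is that a power of a positive supersolution is a Muckenhoupt $A_1$ weight. We deduce Lieb--Thirring inequalities of every positive order for the standard optimal Hardy weights on lattices, Cayley graphs and fractal graphs. We also determine the orders for which the inequality holds for all Hardy weights at once.
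\end{abstract}
\maketitle
\tableofcontents

\section{Introduction and main results}

Lieb--Thirring inequalities bound the negative eigenvalues of a Schr\"odinger operator by an integral of the potential \cite{LT}. Ekholm and Frank \cite{EF} discovered that they survive the subtraction of the critical Hardy term: for $d\ge3$ and $\gamma>0$,
\[
\Tr\Big(-\Delta-\frac{(d-2)^2}{4|x|^2}-V\Big)_-^\gamma\le C\int_{\R^d}V_+^{\gamma+d/2}\,dx .
\]
Frank, Lieb and Seiringer \cite{FLS08} extended this to fractional Laplacians and applied it to the stability of relativistic matter, see also \cite{Fr}. There are versions for the distance to the boundary of a domain \cite{FL}. For related Sobolev inequalities see \cite{Ma,PT}.

These eigenvalue bounds concern explicit weights. Criticality theory, however, provides many more Hardy weights which cannot be increased. The supersolution construction yields optimal weights in the continuum \cite{DFP} and on graphs \cite{KPP18}, and quotients of Riesz kernels do so for fractional Laplacians on graphs \cite{HKP}. For which Hardy weights does the Lieb--Thirring inequality survive? It does if there is a positive solution which is bounded above and below \cite{FSW}, but this excludes the weights just mentioned. To our knowledge the question was open even for the optimal weights on $\Z^d$, where the eigenvalue bounds without Hardy term are well known \cite{LS,RS}.

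We answer it by a necessary and sufficient condition, see Theorem~\ref{t:main} for graphs and Theorem~\ref{t:eucl} for $\R^d$. Sufficiency rests on a weighted Sobolev inequality, which for $-\Delta$ is of the type studied in \cite{MW,CW}, and on the passage from Sobolev inequalities to eigenvalue bounds developed in \cite{LY,LS,FLS10}. This passage gives only a weak type bound. The self-improvement of Muckenhoupt weights then recovers the full inequality. For necessity we approximate the weight from below and prove a uniform reverse H\"older inequality for the corresponding solutions.

We now describe the setting. Let $X$ be a countably infinite set and $m:X\to(0,\infty)$. Let $b$ be a connected graph over $(X,m)$, that is, $b:X\times X\to[0,\infty)$ is symmetric, vanishes on the diagonal, and its support connects $X$. We assume $\sum_yb(x,y)\le Cm(x)$. On the space $\F$ of functions with $\sum_yb(x,y)|f(y)|<\infty$ for all $x$, we set
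\begin{align*}
\cL f(x)&=\frac1{m(x)}\sum_{y}b(x,y)(f(x)-f(y)),\\
\Q(f)&=\frac12\sum_{x,y}b(x,y)(f(x)-f(y))^2 .
\end{align*}
The restriction $L$ of $\cL$ to $\ell^2(X,m)$ is bounded and self-adjoint. We write $\|\cdot\|_t$ for the norm of $\ell^t(X,m)$ and $C_c(X)$ for the finitely supported functions. The Green's function $g(\cdot,y)$ is the minimal positive solution of $\cL g(\cdot,y)=1_y/m(y)$, and $Gk(x)=\sum_yg(x,y)k(y)m(y)$.

Let $\varrho$ be a metric on $X$ with $\varrho(x,y)\ge1$ for $x\ne y$. A \emph{ball} is a set $B=B_r(x)=\{y\mid\varrho(x,y)<r\}$ with $r\ge1$, and $\lambda B=B_{\lambda r}(x)$. Throughout we assume that, for some $0<\kappa<d$ and uniformly in $x,y\in X$ and $r\ge1$,
\begin{align}
m(B_r(x))&\asymp r^d,\tag{A}\label{A}\\
g(x,y)&\asymp(1+\varrho(x,y))^{\kappa-d}.\tag{G}\label{G}
\end{align}
Here $\asymp$ denotes comparability up to positive constants. For the necessity of our condition we also use the following bound on the jumps:
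\begin{equation}
b(x,y)\le C\varrho(x,y)^{-d-\kappa},\qquad \sum_{y\in B_r(x)}b(x,y)\varrho(x,y)^2\le Cr^{2-\kappa}.\tag{J}\label{J}
\end{equation}
All three conditions hold for $(-\Delta)^{\kappa/2}$ on $\Z^d$ with $\kappa\le2$, see Section~\ref{s:frac}.

A function $w\ge0$ is a \emph{Hardy weight} if
\[
h_w(f)=\Q(f)-\sum_Xwf^2m\ge0,\qquad f\in C_c(X).
\]
It is \emph{critical} if no other Hardy weight dominates it. In this case $\cL v\ge wv$ has, up to a factor, only one strictly positive solution $v$, the \emph{ground state}. A critical weight is \emph{optimal}, or null-critical, if $\sum_Xwv^2m=\infty$.

To an order $\gamma\ge0$ we associate the exponents
\begin{equation}\label{e:exp}
q=\gamma+\frac d\kappa,\qquad p=\frac{2q}{q-1},\qquad\theta=\frac d{\kappa q}.
\end{equation}
Thus $2<p\le2d/(d-\kappa)$ and $0<\theta\le1$, with equality exactly for $\gamma=0$. For $v>0$ and $t\ge1$ we define
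\[
\av v_{t,B}=\Big(\frac1{m(B)}\sum_Bv^tm\Big)^{1/t},\qquad [v]_t=\sup_{B\text{ ball}}\frac{\av v_{t,B}}{\inf_Bv}.
\]
So $[v]_t<\infty$ means that $v^t$ is a Muckenhoupt $A_1$ weight. As usual, $\Tr T_-^0$ stands for the number $N(T)$ of negative eigenvalues of $T$.

Our first main result is the following characterization.

\begin{theorem}[Hardy--Lieb--Thirring inequalities]\label{t:main}
Let $w$ be a Hardy weight and $\gamma\ge0$. Consider the following statements.
\begin{enumerate}[(i)]
\item There is a strictly positive $v\in\F$ with $\cL v\ge wv$ and $[v]_p<\infty$.
\item There is $C$ such that, for all $0\le V\in\ell^q(X,m)$,
\begin{equation}
\Tr(L-w-V)_-^\gamma\le C\sum_XV^{\gamma+d/\kappa}m.\tag{LT}\label{LT}
\end{equation}
\item There is $K$ such that, for all $f\in C_c(X)$,
\begin{equation}
\|f\|_p^2\le K\,h_w(f)^\theta\,\|f\|_2^{2-2\theta}.\tag{S}\label{S}
\end{equation}
\end{enumerate}
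Then $(i)\Longrightarrow(ii)\Longrightarrow(iii)$, and the constants depend on $w$ only through an upper bound for $[v]_p$. If \eqref{J} holds, then the three statements are equivalent.
\end{theorem}

For a critical weight, $(i)$ is a condition on the ground state alone. No symmetry or decay of $w$ is assumed. This leads to bounds which are uniform over large classes of weights.

\begin{theorem}[Uniform bounds]\label{t:unif}
\begin{enumerate}[(a)]
\item Let $u>0$ be superharmonic, i.e., $\cL u\ge0$. Then $w=\cL\sqrt u/\sqrt u$ satisfies \eqref{LT} for every $\gamma>0$, with a constant independent of $u$.
\item If $(2\kappa-d)q>d$, then every Hardy weight $w$ satisfies \eqref{LT}, with a constant independent of $w$.
\item If \eqref{J} holds, then there is a strictly positive optimal Hardy weight for which \eqref{LT} fails whenever $(2\kappa-d)q\le d$.
\end{enumerate}
\end{theorem}

Part (a) covers the optimal weight of \cite{KPP18} on $\Z^d$. The order $\gamma=0$ cannot be included, since \eqref{S} with $\theta=1$ contradicts criticality. On $\Z^3$, part (b) applies exactly for $\gamma>3/2$. On $\Z^d$ with $d\ge4$, the weight in (c) admits no Lieb--Thirring inequality at all.

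Next we consider fractional Laplacians. Let $b$ be a graph with $m(x)=\sum_yb(x,y)$, possibly recurrent, and let $\varrho$ be the combinatorial metric. Assume \eqref{A} and, in place of \eqref{G}, that the kernel $p_t$ of $e^{-tL}$ with respect to $m$ satisfies
\begin{equation}
p_t(x,y)\asymp t^{-d/\beta}\exp\Big(-c\big(\varrho(x,y)^\beta/t\big)^{\frac1{\beta-1}}\Big),\qquad t\ge\max\{1,\varrho(x,y)\},\tag{HB}\label{HB}
\end{equation}
for some $\beta\ge2$. The constant $c$ may differ in the upper and the lower bound. For fixed $o\in X$ let
\[
k_\alpha=\frac1{\Gamma(\alpha)}\int_0^\infty e^{-tL}1_o\,t^{\alpha-1}dt,\qquad w_{\sigma,\alpha}=\frac{k_{\alpha-\sigma}}{k_\alpha}.
\]
By \cite[Theorem~3]{HKP}, $w_{\sigma,\alpha}$ is a Hardy weight for $L^\sigma$ which is critical for $\sigma<\alpha\le\alpha_0=(d+\beta\sigma)/(2\beta)$ and optimal for $\alpha=\alpha_0$.

\begin{theorem}[Exact range for fractional Laplacians]\label{t:frac}
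Assume \eqref{A} and \eqref{HB}. Let $0<\sigma\le1$, $\sigma<\alpha<d/\beta$, $\gamma\ge0$ and $q=\gamma+d/(\beta\sigma)$. There is $C$ such that
\[
\Tr(L^\sigma-w_{\sigma,\alpha}-V)_-^\gamma\le C\sum_XV^qm,\qquad 0\le V\in\ell^q(X,m),
\]
if and only if $(2\alpha\beta-d)q>d$. For the optimal weight $w_{\sigma,\alpha_0}$ this means $\gamma>0$.
\end{theorem}

Finally, the characterization holds in the continuum. The definitions for this case are given in Section~\ref{s:eucl}.

\begin{theorem}[Euclidean space]\label{t:eucl}
Let $L=(-\Delta)^{\kappa/2}$ on $\R^d$, where $0<\kappa\le2$ and $\kappa<d$. For every Hardy weight $0\le w\in L^1_{\mathrm{loc}}(\R^d)$ and every $\gamma\ge0$, the statements $(i)$, $(ii)$, $(iii)$ of Theorem~\ref{t:main} are equivalent, with the same dependence of the constants. Moreover, \eqref{LT} holds for all Hardy weights if and only if $(2\kappa-d)q>d$, and then with a constant independent of $w$.
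\end{theorem}

\begin{remark}
We do not determine best constants, and we do not know whether $(iii)$ implies $(i)$ without \eqref{J}. Among the operators of Theorem~\ref{t:frac}, the latter question arises only if $\beta>2$ and $\beta\sigma\ge2$.
\end{remark}

\textbf{Organization of the article.} Section~\ref{s:weights} derives a reverse H\"older inequality and a weighted Sobolev inequality from \eqref{A} and \eqref{G}. Theorems~\ref{t:main} and~\ref{t:unif} are proven in Section~\ref{s:LT}. Section~\ref{s:frac} contains the proofs of Theorems~\ref{t:frac} and~\ref{t:eucl} and ends with examples.

\section{Superharmonic functions and Muckenhoupt weights}\label{s:weights}

In this section we show that positive superharmonic functions are Muckenhoupt weights, and that Muckenhoupt weights support a Sobolev inequality.

\subsection{Preliminaries}
We fix $o\in X$ and write $|x|=\varrho(o,x)$. Since $B_1(x)=\{x\}$, condition \eqref{A} gives $m\asymp1$, so balls are finite. It also gives $A>2$ such that
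\begin{equation}\label{e:ann}
B_{Ar}(x)\setminus B_{2r}(x)\ne\emptyset,\qquad x\in X,\ r\ge1 .
\end{equation}
By the layer cake formula, we have for $a\ge0$ and $r\ge1$
\begin{equation}\label{e:sum}
\sum_{x\in B_r(y)}\frac{m(x)}{(1+\varrho(x,y))^{a}}\asymp
\begin{cases}r^{d-a},&a<d,\\ \log(1+r),&a=d,\\ 1,&a>d.\end{cases}
\end{equation}

We use the following standard facts, see \cite{KLW,KPP20}. If $k\ge0$ and $Gk$ is finite, then $\cL Gk=k$. For strictly positive $v\in\F$ and $\ph\in C_c(X)$, the \emph{ground state transform} reads
\begin{equation}\label{e:gst}
\Q(v\ph)-\sum_X(\cL v)v\ph^2m=\Q_v(\ph),
\end{equation}
where
\[
\Q_v(\ph)=\frac12\sum_{x,y}b(x,y)v(x)v(y)(\ph(x)-\ph(y))^2 .
\]
A function $w\ge0$ is a Hardy weight if and only if $\cL v\ge wv$ for some $v>0$. A Hardy weight is critical if there are $f_n\in C_c(X)$ with $h_w(f_n)\to0$ which converge pointwise to a strictly positive function.

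We also need the self-improvement of $A_1$ weights. It follows from the reverse H\"older inequality $\av\omega_{1+\delta,B}\le C\av\omega_{1,2B}$ for such weights $\omega$ on doubling metric measure spaces.

\begin{proposition}[Self-improvement, see \cite{HPR}]\label{p:gehring}
For $t\ge1$ and $M<\infty$ there are $\eps>0$ and $M'<\infty$ such that $[v]_t\le M$ implies $[v]_{t+\eps}\le M'$.
\end{proposition}

\subsection{Consequences of the Green's function estimate}
We start with a form of the weak Harnack inequality.

\begin{lemma}\label{l:rh}
Let $t\ge1$.
\begin{enumerate}[(a)]
\item If $0\le a<d/t$, then $[(1+\varrho(\cdot,y))^{-a}]_t\le C$ uniformly in $y\in X$.
\item If $t<d/(d-\kappa)$, then $[u]_t\le C$ uniformly over all superharmonic $u>0$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) Let $B=B_r(z)$. If $\varrho(z,y)\ge2r$, all values of the function on $B$ are comparable. Otherwise $B\subseteq B_{3r}(y)$. Then the infimum over $B$ is at least $cr^{-a}$, and the mean is at most $Cr^{-a}$ by \eqref{e:sum}.

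(b) By (a) and \eqref{G}, the claim holds for $u=g(\cdot,y)$. Minkowski's inequality extends it to $u=Gk$ with $k\ge0$. For general $u$, the function $\min\{u,ng(\cdot,o)\}$ is superharmonic and vanishes at infinity. Hence it is of the form $Gk$ with $k\ge0$, see \cite[Section~2.3]{HKP}. On any given ball it equals $u$ for large $n$.
\end{proof}

Next we derive a Poincar\'e inequality. The proof is a resolvent version of an argument of Kusuoka and Stroock \cite{KS}. We write $\ph_B$ for the mean of $\ph$ over $B$ with respect to $m$.

\begin{lemma}\label{l:poinc}
There is $\lambda>1$ such that, for all balls $B$ of radius $r$ and all $\ph$,
\[
\sum_B(\ph-\ph_B)^2m\le Cr^\kappa\sum_{x,y\in\lambda B}b(x,y)(\ph(x)-\ph(y))^2 .
\]
\end{lemma}

\begin{proof}
Let $U=\lambda B$, let $L_U$ be the compression of $L$ to $\ell^2(U,m)$, and let $g_E$ be the kernel of $(L_U+E)^{-1}$ for $E\ge0$. Then $0\le g_E\le g$. For $y\in B$, the function $g(\cdot,y)-g_0(\cdot,y)$ is harmonic on $U$. By the maximum principle it is at most $C((\lambda-1)r)^{\kappa-d}$. So we can fix $\lambda$ such that $g_0\ge\frac34g$ on $B\times B$.

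One of $\varrho(x,z)$ and $\varrho(z,y)$ is at least $\varrho(x,y)/2$. Hence
\[
g(x,z)g(z,y)\le Cg(x,y)\big(g(x,z)+g(z,y)\big).
\]
The resolvent identity and \eqref{e:sum} give $g_0-g_E\le CEr^\kappa g$ on $U\times U$. We choose $E=cr^{-\kappa}$ with $c$ so small that $g_E\ge g/2$ on $B\times B$.

Let $\Lambda$ be the Laplacian of the finite graph $b|_{U\times U}$ over $(U,m)$, and let $n_E$ be the kernel of $(\Lambda+E)^{-1}$. As $L_U-\Lambda$ is a non-negative multiplication operator, $n_E\ge g_E$. As $E(\Lambda+E)^{-1}1=1$,
\[
\frac E2\sum_{x,y\in U}n_E(x,y)(\ph(x)-\ph(y))^2m(x)m(y)=\big\langle\ph,\tfrac{\Lambda}{\Lambda+E}\ph\big\rangle\le\frac{\langle\ph,\Lambda\ph\rangle}E .
\]
On $B\times B$ we have $En_E\ge c/m(B)$, which proves the claim.
\end{proof}

\subsection{A weighted Sobolev inequality}
The following inequality does not require $v$ to be superharmonic. At the endpoint $\theta=1$ we use Hedberg's maximal function argument and Maz'ya's truncation, as in \cite{HK}.

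\begin{proposition}\label{p:sob}
Let $\gamma\ge0$ and let $v\in\F$ be strictly positive with $[v]_p\le M$. There is $C$, depending on $v$ only through $M$, such that
\[
\|v\ph\|_p^2\le C\,\Q_v(\ph)^\theta\,\|v\ph\|_2^{2-2\theta},\qquad\ph\in C_c(X).
\]
\end{proposition}

\begin{proof}
Let $\ph\neq0$ and consider the measure $\omega=v^pm$. For a ball $B$ of radius $r$,
\begin{equation}\label{e:omega}
\omega(B)\asymp r^d\,\big(\inf\nolimits_Bv\big)^p .
\end{equation}
In particular $\omega(2B)\le C\omega(B)$. For a finite measure $\nu$ we set
\[
T_r\nu(x)=\nu(B_r(x))^{1/2}\,\omega(B_r(x))^{-1/p}.
\]
Since $p>2$ and $\omega$ is doubling,
\begin{equation}\label{e:T}
\sum_X(T_r\nu)^p\omega\le\nu(X)^{\frac p2-1}\sum_{y\in X}\nu(y)\sum_{x\in B_r(y)}\frac{\omega(x)}{\omega(B_r(x))}\le C\nu(X)^{\frac p2}.
\end{equation}

We apply this to the measures $\nu=v^2\ph^2m$ and
\[
e(x)=\sum_yb(x,y)v(x)v(y)(\ph(x)-\ph(y))^2,\qquad e(X)=2\Q_v(\ph).
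\]
Let $B=B_r(x)$ and $\delta=\frac{\kappa-d}2+\frac dp=\frac\kappa2(1-\theta)$. Lemma~\ref{l:poinc}, the Cauchy--Schwarz inequality and \eqref{e:omega} give
\begin{align*}
\frac1{m(B)}\sum_B|\ph-\ph_B|m&\le Cr^{\frac{\kappa-d}2}\frac{e(\lambda B)^{1/2}}{\inf_{\lambda B}v}\le Cr^\delta\,T_{\lambda r}e(x),\\
|\ph_B|&\le Cr^{-\frac d2}\frac{\nu(B)^{1/2}}{\inf_Bv}\le Cr^{-\frac{\kappa\theta}2}\,T_r\nu(x).
\end{align*}
Telescoping over the balls $B_{2^j}(x)$ yields, for $R=2^J\ge1$,
\begin{equation}\label{e:tele}
|\ph(x)|\le C\sum_{j=1}^J2^{j\delta}\,T_{\lambda2^j}e(x)+|\ph_{B_R(x)}| .
\end{equation}

\emph{The case $\theta<1$.} Here $\delta>0$, so \eqref{e:T} and \eqref{e:tele} imply
\[
\|v\ph\|_p\le CR^{\frac\kappa2(1-\theta)}\Q_v(\ph)^{1/2}+CR^{-\frac{\kappa\theta}2}\|v\ph\|_2 .
\]
This extends to all $R\ge1$, and it holds for $R<1$ because $\|\cdot\|_p\le C\|\cdot\|_2$. We choose $R^\kappa=\|v\ph\|_2^2/\Q_v(\ph)$.

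\emph{The case $\theta=1$.} By \eqref{e:ann}, the ball $B_{(A+1)r}(x)$ contains a ball of radius $r$ disjoint from $B_r(x)$. By doubling, $\omega(B_{(A+1)r}(x))\ge(1+c)\omega(B_r(x))$. Hence the increasing sequence $\omega_j=\omega(B_{\lambda2^j}(x))$ satisfies $\omega_{j+l}\ge2\omega_j$ for some fixed $l$. Let $e^*(x)=\sup_re(B_r(x))/\omega(B_r(x))$. We let $J\to\infty$ in \eqref{e:tele} and split the sum where $\omega_j$ passes $e(X)/e^*(x)$. This gives
\[
|\ph(x)|\le C\sum_j\omega_j^{-1/p}\min\{e^*(x)\omega_j,e(X)\}^{1/2}\le Ce^*(x)^{\frac1p}e(X)^{\frac12-\frac1p}.
\]
The maximal inequality $\omega(e^*\ge t)\le Ce(X)/t$ for the doubling measure $\omega$ now shows
\[
t^p\,\omega(|\ph|\ge t)\le C\Q_v(\ph)^{p/2},\qquad t>0 .
\]
We apply this to $\ph_i=\min\{(|\ph|-2^i)_+,2^i\}$ and $t=2^i$, $i\in\Z$. Since $\sum_i\Q_v(\ph_i)\le\Q_v(\ph)$, we obtain
\[
\|v\ph\|_p^p\le C\sum_i2^{ip}\omega(|\ph|\ge2^{i+1})\le C\sum_i\Q_v(\ph_i)^{p/2}\le C\Q_v(\ph)^{p/2}.\qedhere
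\]
\end{proof}

\section{Hardy weights and Lieb--Thirring inequalities}\label{s:LT}

We now turn the estimates above into eigenvalue bounds and prove the converse.

\subsection{Counting eigenvalues}
We use the following extension of the theorems of Li--Yau and Levin--Solomyak.

\begin{proposition}[Frank--Lieb--Seiringer \cite{FLS10}]\label{p:fls}
Let $T\ge0$ be a self-adjoint operator on $L^2(m)$ for a $\sigma$-finite measure $m$, with a real closed form $\tau$. Let $q>1$ and $p=2q/(q-1)$. Assume the following.
\begin{enumerate}[(1)]
\item If $f\in D(\tau)$ is real, then $|f|\in D(\tau)$ and $\tau(|f|)\le\tau(f)$.
\item There is $\zeta>0$ such that $\min\{f,\zeta\}\in D(\tau)$ and $\tau(\min\{f,\zeta\})\le\tau(f)$ for all $0\le f\in D(\tau)$, and $\zeta^{-1}D(\tau)$ is dense in $L^2(\zeta^pm)$.
\end{enumerate}
If $\|f\|_p^2\le K\tau(f)$ on $D(\tau)$, then $N(T-V)\le(eK)^q\int V^q\,dm$ for $0\le V\in L^q(m)$.
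\end{proposition}

\begin{lemma}\label{l:weak}
If a Hardy weight $w$ satisfies \eqref{S}, then for $E>0$ and $0\le V\in\ell^q(X,m)$
\[
N(L-w+E-V)\le(eK)^qE^{-\gamma}\sum_XV^qm .
\]
\end{lemma}

\begin{proof}
Let $T=L-w+E$, with form $\tau$. By \eqref{S} and density, $\|f\|_p^2\le KE^{\theta-1}\tau(f)$ on $D(\tau)$. As $(1-\theta)q=\gamma$, it remains to check the assumptions of Proposition~\ref{p:fls}.

Condition (1) is clear, and it implies that $T^{-1}$ preserves positivity. Take a strictly positive $\psi\in\ell^2(X,m)$ and set $\zeta=T^{-1}\psi$. Then $\zeta\ge(L+E)^{-1}\psi>0$. For $u=f-\zeta$ we have $\min\{f,\zeta\}=\zeta-u_-=f-u_+$. Therefore
\[
\tau(f)-\tau(\min\{f,\zeta\})=\tau(u_+)+2\langle\psi,u_+\rangle-2\tau(u_-,u_+)\ge0 .
\]
Finally, $\zeta\in D(\tau)\subseteq L^p(m)$, so $D(\tau)\subseteq L^2(\zeta^{p-2}m)$ by H\"older's inequality. This inclusion is dense because $D(\tau)$ contains all test functions.
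\end{proof}

\subsection{Characterization of the Lieb--Thirring inequality}
The key to necessity is that \eqref{S} forces a reverse H\"older inequality on positive solutions.

\begin{lemma}\label{l:nec}
Assume \eqref{J} and let $w$ be a Hardy weight which satisfies \eqref{S}. Let $v$ be bounded with $\inf_Xv>0$ and $\cL v=wv$. Then $[v]_p\le C$, where $C$ depends on $w$ and $v$ only through $K$.
\end{lemma}

\begin{proof}
Since $w\ge0$, the function $v$ is superharmonic, so $[v]_1\le C$ by Lemma~\ref{l:rh}. Let $B=B_r(z)$ and $\chi=\min\{1,(2-\varrho(z,\cdot)/r)_+\}$. By \eqref{e:gst},
\[
h_w(\chi v)=\Q_v(\chi)\le\sum_{x,y\in4B}b(x,y)v(x)^2\frac{\varrho(x,y)^2}{r^2}+\sum_{x\in2B,\;y\notin4B}b(x,y)v(x)v(y).
\]
By \eqref{J}, the first sum is at most $Cr^{-\kappa}\sum_{4B}v^2m$. The second sum obeys the same bound, because for $x\in2B$
\[
\sum_{y\notin4B}b(x,y)v(y)\le C\sum_{j\ge3}(2^jr)^{-\kappa}\av v_{1,2^jB}\le Cr^{-\kappa}v(x).
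\]
We insert $f=\chi v$ into \eqref{S}. As $\kappa\theta=d-2d/p$, we obtain
\[
\av v_{p,B}\le C\av v_{2,4B}.
\]
Let $s\in(0,1)$ be given by $\frac12=1-s+\frac sp$. By H\"older's inequality,
\[
\av v_{2,4B}\le\av v_{1,4B}^{1-s}\av v_{p,4B}^{s}\le C[v]_p^s\inf_{4B}v\le C[v]_p^s\inf_Bv .
\]
Hence $[v]_p\le C[v]_p^s$. Since $[v]_p\le\sup v/\inf v<\infty$, the claim follows.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:main}]
$(i)\Longrightarrow(ii)$. By \eqref{e:gst} we have $h_w(v\ph)\ge\Q_v(\ph)$. If $\gamma=0$, then Proposition~\ref{p:sob} gives \eqref{S}, and we let $E\to0$ in Lemma~\ref{l:weak}.

Let $\gamma>0$. By Proposition~\ref{p:gehring} there is $\tilde\gamma\in(0,\gamma)$, with exponents $\tilde q,\tilde p$ as in \eqref{e:exp}, such that $[v]_{\tilde p}$ is bounded in terms of $[v]_p$. So Proposition~\ref{p:sob} gives \eqref{S} for $\tilde\gamma$. We apply Lemma~\ref{l:weak} with $\tilde\gamma$, $E/2$ and $(V-E/2)_+$ and get
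\begin{align*}
\Tr(L-w-V)_-^\gamma&=\gamma\int_0^\infty N(L-w+E-V)E^{\gamma-1}dE\\
&\le C\sum_Xm\int_0^\infty(V-E/2)_+^{\tilde q}E^{\gamma-\tilde\gamma-1}dE=C'\sum_XV^qm .
\end{align*}

$(ii)\Longrightarrow(iii)$. Let $\|f\|_p=1$ and $V=t|f|^{p-2}$ with $t>0$. Then $\sum_XV^qm=t^q$ and $\sum_XVf^2m=t$. If $\gamma=0$ and $Ct^q<1$, there is no negative eigenvalue, so $h_w(f)\ge t$. If $\gamma>0$, the bound on the lowest eigenvalue gives
\[
t\le h_w(f)+(Ct^q)^{1/\gamma}\|f\|_2^2 .
\]
We choose $t$ such that the last term equals $t/2$. As $q/\gamma-1=\theta/(1-\theta)$, this yields $h_w(f)^\theta\|f\|_2^{2-2\theta}\ge c$.

$(iii)\Longrightarrow(i)$, assuming \eqref{J}. Let $w_n=(1-1/n)w1_{B_n(o)}$. The operator $S_nf=G(w_nf)$ has norm at most $1-1/n$ on $\ell^2(w_nm)$. Indeed, $u=S_nf$ lies in the closure of $C_c(X)$ with respect to $\Q$, where the Hardy inequality remains valid, and so
\[
\sum_Xw_nu^2m\le(1-1/n)\,\Q(u)=(1-1/n)\sum_Xw_nfu\,m .
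\]
Therefore $v_n=\sum_{j\ge0}S_n^j1$ converges and satisfies $v_n=1+G(w_nv_n)$. This function is bounded, $v_n\ge1$ and $\cL v_n=w_nv_n$. Since $w_n\le w$, the weight $w_n$ satisfies \eqref{S} with the same $K$. Lemma~\ref{l:nec} gives $[v_n]_p\le C$ for all $n$.

As balls are finite, this bound keeps $v_n(x)/v_n(o)$ in a compact subset of $(0,\infty)$ for each $x$. Along a subsequence, $v_n/v_n(o)$ converges pointwise to some $v>0$ with $[v]_p\le C$. Fatou's lemma, applied to $\sum_yb(x,y)v_n(y)/v_n(o)$, shows $v\in\F$ and $\cL v\ge wv$.
\end{proof}

\begin{remark}
Under \eqref{J}, Theorem~\ref{t:main} and Proposition~\ref{p:gehring} show that the set of orders for which a given Hardy weight satisfies \eqref{LT} is $[0,\infty)$, an open half-line $(\gamma_*,\infty)$, or empty.
\end{remark}

\subsection{Uniform bounds and optimal weights}
To treat specific weights we use truncated potentials as test functions.

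\begin{lemma}\label{l:trunc}
Let $k\ge0$ be non-trivial such that $v=Gk$ is finite and vanishes at infinity, and let $w=k/v$. Then $w$ is a Hardy weight and, for $t>0$,
\[
h_w((v-t)_+)\le t\sum_{\{v>t\}}km .
\]
\end{lemma}

\begin{proof}
We have $\cL v=wv$, so $w$ is a Hardy weight. The function $f=(v-t)_+$ has finite support and satisfies $(f(x)-f(y))^2\le(v(x)-v(y))(f(x)-f(y))$. Summation by parts gives $\Q(f)\le\sum_Xwvfm$. Hence $h_w(f)\le\sum_Xwf(v-f)m=t\sum_Xwfm$, and $wf\le k1_{\{v>t\}}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:unif}]
(a) By concavity $v=\sqrt u$ is superharmonic, so $w$ is a Hardy weight. For $\gamma>0$ we have $p/2<d/(d-\kappa)$. Thus $[v]_p^2=[u]_{p/2}\le C$ by Lemma~\ref{l:rh}, and Theorem~\ref{t:main} applies.

(b) There is $v>0$ with $\cL v\ge wv\ge0$. The assumption is equivalent to $p<d/(d-\kappa)$, so $[v]_p\le C$ by Lemma~\ref{l:rh}.

(c) Let $a=(d-\kappa)/2$, $R_j=2^{j^2}$ and $r_j=(R_jR_{j+1})^{1/2}$. We define
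\[
k=\sum_{j\ge1}R_j^{a-d}1_{B_{R_j}(o)},\qquad v=Gk,\qquad w=k/v .
\]
By \eqref{G} and \eqref{e:sum},
\[
v(x)\asymp\sum_{j\ge1}R_j^a(R_j+|x|)^{-2a}.
\]
For $|x|\ge r_j$ this is at most $CR_j^ar_j^{-2a}+CR_{j+1}^{-a}$, and $R_j^ar_j^{-2a}=R_{j+1}^{-a}$. So $\{v>t_j\}\subseteq B_{r_j}(o)$ for $t_j=C_0R_{j+1}^{-a}$ with a suitable $C_0$. By Lemma~\ref{l:trunc},
\[
h_w((v-t_j)_+)\le CR_{j+1}^{-a}\big(R_j^a+r_j^dR_{j+1}^{a-d}\big)\longrightarrow0 .
\]
Hence $w$ is critical, with ground state $v$. Since $v\ge cR_j^{-a}$ on $B_{R_j}(o)$, each term of $k$ contributes at least a fixed positive constant to $\sum_Xkvm=\sum_Xwv^2m$. Thus $w$ is optimal.

Let $B=B_{Ar_j}(o)$ and $s=d/(d-\kappa)=d/(2a)$. By \eqref{e:ann} we have $\inf_Bv\le t_j$. On the other hand, \eqref{A} and the layer cake formula give
\[
\av v_{s,B}^s\ge cr_j^{-d}R_j^{as}\sum_{x\in B}\frac{m(x)}{(R_j+|x|)^{d}}\ge c\,t_j^s\log(r_j/R_j).
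\]
So $[v]_p=\infty$ for all $p\ge s$, that is, whenever $(2\kappa-d)q\le d$. Every positive supersolution is a multiple of $v$. Hence \eqref{LT} fails by Theorem~\ref{t:main}.
\end{proof}

For potentials with power decay, the exact range can be found without \eqref{J}.

\begin{proposition}\label{p:power}
Let $k\ge0$ and suppose $v=Gk\asymp(1+|x|)^{-a}$ for some $a>0$. Then $w=k/v$ satisfies \eqref{LT} if and only if $(d-2a)q>d$.
\end{proposition}

\begin{proof}
The condition is equivalent to $ap<d$. It is sufficient by Lemma~\ref{l:rh}~(a) and Theorem~\ref{t:main}.

Conversely, \eqref{LT} implies \eqref{S}. For $R\ge2$ let $f_R=(v-R^{-a})_+$, which is supported in $B_{CR}(o)$. Evaluating $v=Gk$ at a point with $2R\le|x|<AR$ shows $R^{\kappa-d}\sum_{B_{CR}(o)}km\le CR^{-a}$. So Lemma~\ref{l:trunc} gives
\[
h_w(f_R)\le CR^{d-\kappa-2a}.
\]
As $R\to\infty$, the left side of \eqref{S} increases to $\|v\|_p^2$. This limit is positive, and it is infinite if $ap=d$.

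If $2a\ge d$, then $h_w(f_R)\le CR^{-\kappa}$ and $\|f_R\|_2^2\le C\log R$. The right side of \eqref{S} tends to zero, which is impossible. Hence $2a<d$ and $\|f_R\|_2^2\le CR^{d-2a}$. The right side of \eqref{S} is then at most $CR^{2d/p-2a}$, which forces $ap<d$.
\end{proof}

\section{Fractional Laplacians on graphs and on Euclidean space}\label{s:frac}

\subsection{Fractional Laplacians on graphs}
We work in the setting of Theorem~\ref{t:frac}. For $0<\sigma<1$, the operator $L^\sigma$ is the Laplacian of the graph
\[
b_\sigma(x,y)=\frac{m(x)m(y)}{|\Gamma(-\sigma)|}\int_0^\infty p_t(x,y)\,t^{-\sigma-1}dt,\qquad x\ne y .
\]
There is no killing term because $e^{-tL}1=1$. We set $b_1=b$. Since $\|L^\sigma\|\le2$, we have $\sum_yb_\sigma(x,y)\le2m(x)$. The Green's function of $b_\sigma$ is $\Gamma(\sigma)^{-1}\int_0^\infty p_t\,t^{\sigma-1}dt$, and the corresponding operator $G^\sigma$ satisfies
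\begin{equation}\label{e:riesz}
k_\alpha=G^\sigma k_{\alpha-\sigma},\qquad\sigma<\alpha<d/\beta .
\end{equation}
These formulas are proven in \cite[Sections~4.1 and~4.2]{HKP}. We need the Riesz kernel estimate of \cite[Section~4.3]{HKP} uniformly in the base point and also for negative exponents, so we include the short argument.

\begin{lemma}\label{l:kernel}
Let $-1<\alpha<d/\beta$. Uniformly in $x\ne y$, and also for $x=y$ if $\alpha>0$,
\[
\int_0^\infty p_t(x,y)\,t^{\alpha-1}dt\asymp(1+\varrho(x,y))^{\alpha\beta-d}.
\]
In particular, if $\kappa=\beta\sigma<d$, then $b_\sigma$ satisfies \eqref{G}. It also satisfies \eqref{J} if $\beta=2$ or $\kappa<2$.
\end{lemma}

\begin{proof}
Let $r=\varrho(x,y)\ge1$. By \eqref{HB} and the substitution $t=r^\beta s$, the integral over $t\ge r$ is comparable to $r^{\alpha\beta-d}$. For $1\le t\le r$ we use Davies' bound $p_t(x,y)\le Ce^{-r+t(\cosh1-1)}$, see \cite{Da}. For $t\le1$, the power series of $e^{t(I-L)}$ gives $p_t(x,y)\le C\sum_{j\ge r}t^j/j!$. Hence $p_t(x,y)\le C\min\{t,1\}e^{-r/3}$ for $t\le r$, and this range contributes at most $Cr^{\alpha\beta-d}$. For $x=y$ we use $p_t(x,x)\asymp1$ for $t\le1$.

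The choice $\alpha=\sigma$ gives \eqref{G}. For $\sigma<1$, the choice $\alpha=-\sigma$ gives the first part of \eqref{J}, and the second part follows from \eqref{e:sum} if $\kappa<2$. For $\sigma=1$ and $\beta=2$, condition \eqref{J} holds because all edges have length one.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:frac}]
By Lemma~\ref{l:kernel}, the graph $b_\sigma$ satisfies \eqref{A} and \eqref{G} with $\kappa=\beta\sigma$, and $k_\alpha\asymp(1+|x|)^{-a}$ with $a=d-\alpha\beta$. In view of \eqref{e:riesz}, Proposition~\ref{p:power} applies to $k=k_{\alpha-\sigma}$. Finally, $d-2a=2\alpha\beta-d$, which equals $\kappa$ for $\alpha=\alpha_0$.
\end{proof}

\subsection{The Euclidean space}\label{s:eucl}
Let $L=(-\Delta)^{\kappa/2}$ on $\R^d$, with form $\Q$ and Green's function $c|x-y|^{\kappa-d}$. Sums become Lebesgue integrals, $C_c(X)$ becomes $C_c^\infty(\R^d)$, balls have arbitrary radii, and infima are essential infima. For $\kappa<2$ we define $\Q_v$ with the kernel $b(x,y)=c_{d,\kappa}|x-y|^{-d-\kappa}$ of $\Q$. For $\kappa=2$ we set $\Q_v(\ph)=\int v^2|\nabla\ph|^2$.

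In $(i)$ we require $wv\in L^1_{\mathrm{loc}}$ and $Lv\ge wv$ in the sense of distributions. This is meaningful since $[v]_p<\infty$ implies $\int_{B_R(0)}v\le CR^d$ for $R\ge1$. In $(ii)$ the negative eigenvalues are defined by the min-max principle over $C_c^\infty(\R^d)$, so closability of $h_w$ is not needed.

\begin{proof}[Proof of Theorem~\ref{t:eucl}]
We first record how the lemmas carry over. Proposition~\ref{p:gehring} is classical on $\R^d$. The proof of Lemma~\ref{l:rh} applies to $|x-y|^{-a}$, and hence to $u=c+G\mu$ for a constant $c\ge0$ and a measure $\mu\ge0$. Lemma~\ref{l:poinc} is the usual Poincar\'e inequality for $\kappa=2$. For $\kappa<2$ it follows from $b\ge cr^{-d-\kappa}$ on $B\times B$. So the proof of Proposition~\ref{p:sob} applies to smooth $v>0$ and compactly supported Lipschitz functions $\ph$. Here the sum in \eqref{e:tele} runs over all integers $j\le J$, with $J\in\Z$, and $e=2v^2|\nabla\ph|^2dx$ if $\kappa=2$. The proof of Lemma~\ref{l:weak} applies to bounded $w$, with $D(\tau)=H^{\kappa/2}(\R^d)$.

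$(i)\Longrightarrow(ii)$. Let $v_\eps=v*\eta_\eps$ with a standard mollifier. Then $[v_\eps]_t\le[v]_t$ for all $t\ge1$ by Minkowski's inequality, and $Lv_\eps\ge(wv)*\eta_\eps$. The ground state transform for the smooth function $v_\eps$ gives
\[
\Q(f)-\int\frac{(wv)*\eta_\eps}{v_\eps}f^2\ge\Q_{v_\eps}(f/v_\eps),\qquad f\in C_c^\infty(\R^d).
\]
The quotient in the integral tends to $w$ almost everywhere. By Proposition~\ref{p:sob} and Fatou's lemma, $w$ satisfies \eqref{S} for every order whose exponent $p$ has $[v]_p<\infty$. The weights $\min\{w,n\}$ then satisfy \eqref{S} with the same constant. If $h_w(f)+\int(E-V)f^2$ is negative definite on a finite dimensional subspace of $C_c^\infty(\R^d)$, this remains true with $\min\{w,n\}$ in place of $w$ for large $n$. Hence the conclusion of Lemma~\ref{l:weak} holds for $w$. The rest of the argument is unchanged, as is the proof of $(ii)\Longrightarrow(iii)$.

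$(iii)\Longrightarrow(i)$. Let $w_n=(1-1/n)\min\{w,n\}1_{B_n(0)}$. As before, a Neumann series in $L^2(w_n\,dx)$ gives $v_n=1+G(w_nv_n)\ge1$. The function $w_nv_n$ is in $L^2$ and has compact support. Finitely many applications of Young's convolution inequality show that $v_n$ is bounded, and $v_n-1\in\dot H^{\kappa/2}$. Testing $Lv_n=w_nv_n$ with $\chi^2v_n$ gives $h_{w_n}(\chi v_n)=\Q_{v_n}(\chi)$ for the cut-off $\chi$ of Lemma~\ref{l:nec}. As $w_n$ is bounded, \eqref{S} for $w_n$ extends to $H^{\kappa/2}$. So the proof of Lemma~\ref{l:nec} gives $[v_n]_p\le M$ for all $n$. For $\kappa=2$ one simply uses $|\nabla\chi|\le1/r$.

We normalize $v_n$ so that $\int_{B_1(0)}v_n=1$. For $R\ge1$ we then have $\av{v_n}_{p,B_R(0)}\le C$ and $v_n\ge cR^{-d}$ on $B_R(0)$. A subsequence converges weakly in $L^p_{\mathrm{loc}}$ to some $v>0$. For each ball, the condition $\av v_{p,B}\le M\inf_Bv$ defines a closed convex subset of $L^p(B)$, so $[v]_p\le M$. Let $0\le\psi\in C_c^\infty(\R^d)$. As $|L\psi|\le C(1+|x|)^{-d-\kappa}$ and $w_n$ increases, we have for every $l$
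\[
\int vL\psi=\lim_n\int v_nL\psi=\lim_n\int w_nv_n\psi\ge\int w_lv\psi .
\]
Letting $l\to\infty$ proves $(i)$.

If $(2\kappa-d)q>d$, then Lemma~\ref{l:rh} gives $[v_n]_p\le C$ for every Hardy weight, without using \eqref{S}. So $(i)$ and $(ii)$ hold with uniform constants. Otherwise take a non-trivial $0\le k\in C_c^\infty(\R^d)$. Then $v=Gk\asymp(1+|x|)^{\kappa-d}$, the Hardy weight $k/v$ is bounded, and $(v-t)_+\in H^{\kappa/2}$. The proofs of Lemma~\ref{l:trunc} and of necessity in Proposition~\ref{p:power} apply with $a=d-\kappa$, and show that \eqref{LT} fails.
\end{proof}

\subsection{Examples and applications}
For the heat kernel bounds used below we refer to \cite{Ba}.

\begin{example}[Lattices and Cayley graphs]
On $\Z^d$, $d\ge3$, with the standard Laplacian, the function $u=g(\cdot,0)$ yields the optimal weight $w=\cL\sqrt u/\sqrt u$ of \cite{KPP18}, which is asymptotic to $(d-2)^2/(4|x|^2)$ with the Euclidean norm. By Theorem~\ref{t:unif}~(a),
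\[
\Tr(-\Delta-w-V)_-^\gamma\le C\sum_{\Z^d}V^{\gamma+d/2},\qquad\gamma>0 .
\]
This is the lattice version of the theorem of Ekholm and Frank. Cayley graphs of polynomial growth of degree $d$ satisfy \eqref{A} and \eqref{HB} with $\beta=2$. So Theorems~\ref{t:main}--\ref{t:frac} apply in full to $L^\sigma$ for $0<\sigma\le1$, $\sigma<d/2$.
\end{example}

\begin{example}[Fractal graphs]
The Sierpinski gasket graph satisfies \eqref{A} and \eqref{HB} with $d=\log3/\log2$ and $\beta=\log5/\log2$. As $d<2$, condition \eqref{J} holds for every $\sigma<d/\beta$. Hence Theorem~\ref{t:main} is an equivalence for $L^\sigma$, with $q=\gamma+\log3/(\sigma\log5)$.
\end{example}

\begin{example}[Many singularities]
Let $P_1,\dots,P_N\subseteq\R^d$ be affine subspaces of codimension $n\ge3$, let $c_i>0$, and set
\[
u=\sum_{i=1}^Nc_i\operatorname{dist}(\cdot,P_i)^{2-n},\qquad w=\frac{|\nabla u|^2}{4u^2}.
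\]
The function $\sqrt u$ is superharmonic and solves $-\Delta\sqrt u=w\sqrt u$ away from the subspaces. Hence it is a supersolution on $\R^d$. For $t<n/(n-2)$, each function $\operatorname{dist}(\cdot,P_i)^{(2-n)t}$ is an $A_1$ weight, so $[u]_t\le C$ by Minkowski's inequality. By Theorem~\ref{t:eucl}, the weight $w$ satisfies \eqref{LT} for all $\gamma>0$ if $n=d$, and for all $\gamma\ge0$ if $n<d$. The constant does not depend on $N$, on the $c_i$ or on the positions of the $P_i$. For $N=1$ one recovers \cite{EF} if $n=d$, and the Hardy--Sobolev--Maz'ya inequality \cite{Ma} if $n<d$.
\end{example}

\begin{thebibliography}{KPP20}

\bibitem[Ba]{Ba} M.~T. Barlow, \emph{Random walks and heat kernels on graphs}, Cambridge University Press, 2017.

\bibitem[CW]{CW} S. Chanillo, R.~L. Wheeden, Weighted Poincar\'e and Sobolev inequalities and estimates for weighted Peano maximal functions, \emph{Amer. J. Math.} 107 (1985).

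\bibitem[Da]{Da} E.~B. Davies, Large deviations for heat kernels on graphs, \emph{J. London Math. Soc.} 47 (1993).

\bibitem[DFP]{DFP} B. Devyver, M. Fraas, Y. Pinchover, Optimal Hardy weight for second-order elliptic operator: an answer to a problem of Agmon, \emph{J. Funct. Anal.} 266 (2014).

\bibitem[EF]{EF} T. Ekholm, R.~L. Frank, On Lieb--Thirring inequalities for Schr\"odinger operators with virtual level, \emph{Comm. Math. Phys.} 264 (2006).

\bibitem[Fr]{Fr} R.~L. Frank, A simple proof of Hardy--Lieb--Thirring inequalities, \emph{Comm. Math. Phys.} 290 (2009).

\bibitem[FLS08]{FLS08} R.~L. Frank, E.~H. Lieb, R. Seiringer, Hardy--Lieb--Thirring inequalities for fractional Schr\"odinger operators, \emph{J. Amer. Math. Soc.} 21 (2008).

\bibitem[FLS10]{FLS10} R.~L. Frank, E.~H. Lieb, R. Seiringer, Equivalence of Sobolev inequalities and Lieb--Thirring inequalities, in \emph{XVIth International Congress on Mathematical Physics}, World Scientific, 2010.

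\bibitem[FL]{FL} R.~L. Frank, M. Loss, Hardy--Sobolev--Maz'ya inequalities for arbitrary domains, \emph{J. Math. Pures Appl.} 97 (2012).

\bibitem[FSW]{FSW} R.~L. Frank, B. Simon, T. Weidl, Eigenvalue bounds for perturbations of Schr\"odinger operators and Jacobi matrices with regular ground states, \emph{Comm. Math. Phys.} 282 (2008).

\bibitem[HK]{HK} P. Haj{\l}asz, P. Koskela, Sobolev met Poincar\'e, \emph{Mem. Amer. Math. Soc.} 145 (2000).

\bibitem[HKP]{HKP} P. Hake, M. Keller, F. Pogorzelski, Positive criticality and optimal Hardy inequality for fractional Laplacians, arXiv:2605.19423.

\bibitem[HPR]{HPR} T. Hyt\"onen, C. P\'erez, E. Rela, Sharp reverse H\"older property for $A_\infty$ weights on spaces of homogeneous type, \emph{J. Funct. Anal.} 263 (2012).

\bibitem[KLW]{KLW} M. Keller, D. Lenz, R.~K. Wojciechowski, \emph{Graphs and discrete Dirichlet spaces}, Springer, 2021.

\bibitem[KPP18]{KPP18} M. Keller, Y. Pinchover, F. Pogorzelski, Optimal Hardy inequalities for Schr\"odinger operators on graphs, \emph{Comm. Math. Phys.} 358 (2018).

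\bibitem[KPP20]{KPP20} M. Keller, Y. Pinchover, F. Pogorzelski, Criticality theory for Schr\"odinger operators on graphs, \emph{J. Spectr. Theory} 10 (2020).

\bibitem[KS]{KS} S. Kusuoka, D. Stroock, Applications of the Malliavin calculus, III, \emph{J. Fac. Sci. Univ. Tokyo Sect. IA Math.} 34 (1987).

\bibitem[LS]{LS} D. Levin, M. Solomyak, The Rozenblum--Lieb--Cwikel inequality for Markov generators, \emph{J. Anal. Math.} 71 (1997).

\bibitem[LY]{LY} P. Li, S.-T. Yau, On the Schr\"odinger equation and the eigenvalue problem, \emph{Comm. Math. Phys.} 88 (1983).

\bibitem[LT]{LT} E.~H. Lieb, W. Thirring, Inequalities for the moments of the eigenvalues of the Schr\"odinger Hamiltonian and their relation to Sobolev inequalities, in \emph{Studies in Mathematical Physics}, Princeton University Press, 1976.

\bibitem[Ma]{Ma} V. Maz'ya, \emph{Sobolev spaces}, second edition, Springer, 2011.

\bibitem[MW]{MW} B. Muckenhoupt, R.~L. Wheeden, Weighted norm inequalities for fractional integrals, \emph{Trans. Amer. Math. Soc.} 192 (1974).

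\bibitem[PT]{PT} Y. Pinchover, K. Tintarev, On the Hardy--Sobolev--Maz'ya inequality and its generalizations, in \emph{Sobolev Spaces in Mathematics I}, Springer, 2009.

\bibitem[RS]{RS} G. Rozenblum, M. Solomyak, On the spectral estimates for the Schr\"odinger operator on $\Z^d$, $d\ge3$, \emph{J. Math. Sci.} 159 (2009).

\end{thebibliography}
\end{document}
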